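\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,url}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\Prob}{\mathbb P}
\newcommand{\ls}{\lambda^{\sharp}}
\newcommand{\Es}{E^{\sharp}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title[Optimal expansions of radix-rational sequences]{Optimal asymptotic
expansions for the running sums of radix-rational sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The running sums of a radix-rational (or $k$-regular) sequence are known to
have an asymptotic expansion with periodic coefficients, whose error term is
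governed by the joint spectral radius of a linear representation. This error
term can be arbitrarily far from the truth. For every such sequence we
construct an expansion whose error is the smallest possible up to a constant
factor, and we give its exponent. We determine the regularity of the periodic
coefficients, and which of them are zero or constant. In $L^p$ mean and almost
everywhere, the optimal exponent is given by a $p$-radius and by a Lyapunov
exponent.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Sums of digits, counts of digit patterns and costs of divide-and-conquer
algorithms obey linear recurrences in which the index $n$ is sent to $Bn+r$ for
a fixed radix~$B$. \citet{AS} called such sequences regular; following
\citet{Du08} we call them radix-rational. They are the sequences
$u(n)=LA_{w_1}\cdots A_{w_K}C$, where $w_1\ldots w_K$ is the radix~$B$
expansion of $n$, the $A_r$ are square matrices, and $L$ and $C$ are a row and a
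column vector. Their running sums oscillate on a logarithmic scale. Sometimes
the oscillation is described by an exact formula, as for the sum of digits
\citep{Delange}, and sometimes a remainder is left, as in \citet{Coquet}.

The first general theorem is due to \citet[Th.~3]{Du08}; see also
\citet{Du13}. Let $Q=A_0+\dots+A_{B-1}$ and let $\lambda_*$ be the joint
spectral radius of the $A_r$. In the form given by \citet[Th.~A]{HK}, the
theorem says that
\begin{equation}\label{eq:known}
\sum_{n<N}u(n)=\sum_{|\mu|>\lambda_*}N^{\log_B\mu}\sum_{\ell}(\log_BN)^\ell\,
\Phi_{\mu,\ell}(\log_BN)+O(N^{\log_B\lambda_*+\varepsilon}),
\end{equation}
where $\mu$ runs through the eigenvalues of $Q$ and the $\Phi_{\mu,\ell}$ are
H\"older continuous and $1$-periodic. The factor $N^\varepsilon$ becomes a power
of $\log N$ when the products of length $K$ are $O(\lambda_*^K)$. Heuberger and
Krenn also compute the Fourier coefficients of the $\Phi_{\mu,\ell}$, and they
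remove the error term when all eigenvalues have modulus larger than
$\lambda_*$. \citet{HKL} apply the theorem to iterated sums. For the recurrences
which split at half, \citet{HJT17,HJT24} obtain identities under necessary and
sufficient conditions. Sufficient conditions on eigenspaces for a sequence itself
to have a precise expansion have been announced in a talk on joint work with
Kurnig \citep{Talk}, of which we know only the abstract.

Formula~\eqref{eq:known} does not say how large the error really is, and the
loss can be any power of $N$, even for a reduced representation. If $u(n)$ is
$n^k$ times the Rudin--Shapiro sequence, it leaves an error of order $N^k$,
although an exact formula with continuous coefficients exists
(Example~\ref{ex:RS}). Nor does it say which periodic functions are really
present. When no eigenvalue exceeds $\lambda_*$ in modulus, it has no main term
at all.

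Our aim is to settle these points for every radix-rational sequence. Split $C$
along the generalized eigenspaces of $Q$, and let $u=\sum_\mu u_\mu$ be the
corresponding decomposition of $u$. Let $\lambda(u_\mu)$ be the joint spectral
radius of the $A_r$ on the space of sequences generated by $u_\mu$ alone, and put
\begin{equation}\label{eq:sharp}
\ls=\max\{\lambda(u_\mu):\ \lambda(u_\mu)\ge|\mu|\},\qquad \max\emptyset=0.
\end{equation}
Then $\ls\le\lambda_*$. We construct an expansion $\Es$ with H\"older continuous
periodic coefficients such that, in dimension $d$,
\[
\sum_{n<N}u(n)-\Es(N)\quad\text{is}\quad O(N^{\log_B\ls}\log^dN)
\quad\text{and is not}\quad o(N^{\log_B\ls}).
\]
If $\ls=0$ the difference is eventually zero. The power $d$ cannot be lowered in
general. Between the two bounds the true order need not be given by an integer
power of $\log N$, but whatever it is, $\Es$ attains it: no expansion with
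continuous periodic, or even almost periodic, coefficients has an error smaller
by more than a constant factor.

The paper is arranged as follows. Section~\ref{sec:setting} fixes the notation
and gives an exact formula whose periodic coefficients are defined only on a
countable dense set. In Section~\ref{sec:regularity}, Theorem~\ref{thm:reg} gives
a necessary and sufficient condition for them to extend continuously, or to be of
class $C^k$, together with their best H\"older exponent.

Section~\ref{sec:expansion} contains the main result, Theorem~\ref{thm:main}, on
the optimal expansion. As a consequence, the error exponent does not grow when
the summation is iterated. Section~\ref{sec:periodic} shows that no coefficient
of $\Es$ vanishes, and that none is constant or even infinitely differentiable
unless it comes from a monomial (Theorem~\ref{thm:rigid}). For the functions
in~\eqref{eq:known}, vanishing and constancy are thus decided by linear algebra.

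Section~\ref{sec:mean} goes below the barrier $\ls$ by giving up uniformity.
Theorem~\ref{thm:mean} gives the optimal error exponent in $L^p$ for all
$0<p\le\infty$, and almost everywhere. For $p\ge1$ it also gives an expansion
which is optimal up to a constant factor; for $p<1$ and almost everywhere we
obtain only the exponent.

\section{Radix-rational sequences and self-similarity}\label{sec:setting}

\subsection{Radix-rational sequences}
The radix $B\ge2$ is fixed. Sequences have complex values and are indexed by the
integers $n\ge1$. For a digit $r$ we define an operator on sequences by
$(A_rv)(n)=v(Bn+r)$. For a word $w=w_1\ldots w_K$ with value $(w)_B$ we put
$A_w=A_{w_1}\cdots A_{w_K}$, so that
\[
(A_wv)(n)=v(B^Kn+(w)_B).
\]
A space of sequences is \emph{stable} if every $A_r$ maps it into itself. We
write $V(v)$ for the smallest stable space containing $v$.

\begin{definition}
The sequence $v$ is \emph{$B$-rational}, or simply rational, if $V(v)$ has finite
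dimension.
\end{definition}

Given a linear representation, the map which sends a column vector $C'$ to the
sequence $n\mapsto LA_wC'$, with $w$ the expansion of $n$, turns the matrices
$A_r$ into the operators $A_r$. This justifies the common notation. Rational
sequences form a vector space closed under shift and summation \citep{AS}.

The \emph{growth rate} of a sequence is
$\lambda(v)=\limsup_n|v(n)|^{1/\log_Bn}$. We also put
\[
\norm v_{K,c}=\max\{|v(n)|:B^K\le n<B^{K+c}\},\qquad \norm v_K=\norm v_{K,1}.
\]
The symbols $\ll$ and $\gg$ refer to large values of $K$. The next lemma is
essentially known; see \citet{Coons}, who builds on \citet{BCH}. We need it with
no $\varepsilon$ in the bounds.

\begin{lemma}\label{lem:growth}
Let $v\ne0$ be rational and let
$0=V_0\subsetneq V_1\subsetneq\dots\subsetneq V_b=V(v)$ be a maximal chain of
stable subspaces. The joint spectral radius of the $A_r$ on $V(v)$ is
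$\lambda(v)$. If $\lambda(v)=0$, then $v$ has finite support. Otherwise there is
an integer $c$ such that
\[
\norm v_K\ll K^{b-1}\lambda(v)^K,\qquad \norm v_{K,c}\gg\lambda(v)^K.
\]
\end{lemma}

\begin{proof}
Let $\lambda=\lim_K\max_{|w|=K}\norm{A_w}^{1/K}$ be the joint spectral radius on
$V(v)$. We use the following classical fact \citep{BW,Elsner,Jungers}: a finite
irreducible family of complex matrices either is zero in dimension one, or has a
joint spectral radius $\lambda'>0$ and products of length $K$ which are
$O(\lambda'^K)$. It applies to the $b$ diagonal blocks defined by the chain. A
product of length $K$ expands into $O(K^{b-1})$ terms, each with fewer than $b$
off-diagonal factors. Hence $\norm{A_w}\ll K^{b-1}\lambda^K$ if $\lambda>0$, and
$A_w=0$ for $K\ge b$ if $\lambda=0$. The values of $v$ on $[B^K,B^{K+1})$ are the
$(A_wv)(r)$ with $|w|=K$ and $1\le r<B$, which gives the upper bounds.

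Conversely, finitely many sequences $A_{w'}v$ span $V(v)$, and finitely many
evaluations at integers $n$ separate its elements. With the maximum taken over
these $w'$ and $n$,
\begin{equation}\label{eq:separate}
\norm{A_w}\ll\max_{w',n}|(A_wA_{w'}v)(n)|.
\end{equation}
The right side is at most $\norm v_{K,c}$ for a suitable $c$, and
$\max_{|w|=K}\norm{A_w}\ge\lambda^K$ by submultiplicativity. The two bounds also
show that $\lambda=\lambda(v)$.
\end{proof}

\subsection{Notations}
From now on $x$ is an arbitrary rational sequence and
\[
u(n)=\Delta x(n)=x(n+1)-x(n),\qquad V=V(u),\qquad d=\dim V.
\]
Thus $x(N)$ is $\sum_{n<N}u(n)$ up to a constant. Sums over $n\le N$, the
convention of \citet{Du08}, are covered by shifting $u$, which does not change its
growth rate.

We write $S=A_0$ for the scaling $(Sy)(N)=y(BN)$, and $Q=\sum_rA_r$. These
operators are linked by
\[
\Delta S=Q\Delta.
\]
Let $\chi$ be the characteristic polynomial of $Q$ on $V$ and let
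$P(z)=(z-1)\chi(z)$. The sequence $\chi(S)x$ has difference $\chi(Q)u=0$, so it is
constant and $P(S)x=0$. Let $\pi_\mu$ be the idempotents of $\C[z]/(P)$ attached
to the roots $\mu$ of $P$, with $\pi_\mu=0$ for the other complex numbers. We put
\[
x_\mu=\pi_\mu(S)x,\qquad u_\mu=\pi_\mu(Q)u=\Delta x_\mu,\qquad
u_{\mu,\ell}=(Q-\mu)^\ell u_\mu.
\]
In a linear representation, $u_{\mu,\ell}$ is obtained by replacing $C$ with
$(Q-\mu)^\ell C_\mu$, where $C_\mu$ is the component of $C$ in the generalized
eigenspace of $\mu$. The least $m$ such that $(S-\mu)^mx_\mu=0$ is denoted by
$m_\mu$. It is at most $d+1$. The number $\ls$ is defined by~\eqref{eq:sharp}.
Since $u_\mu\in V$, we have $\ls\le\lambda(u)\le\lambda_*$ for every
representation of $u$.

\subsection{Self-similarity}
Let $\mu\ne0$ and let $s_\mu$ be the principal value of $\log_B\mu$. On the space
$Y_\mu=\C[S]x_\mu$ the operator $S$ is invertible. We write it as $S=\mu e^D$,
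where $D=\log(S/\mu)$ is nilpotent and is the product of $S-\mu$ by an invertible
polynomial in $S$. Every $y\in Y_\mu$ extends to the set $\D$ of positive $B$-adic
rationals by
\[
y(n/B^j)=(S^{-j}y)(n),
\]
and $(Sy)(\xi)=y(B\xi)$ still holds on $\D$. The set $\T=\log_B\D$ is dense in
$\R$ and invariant under integer translations. For $t\in\T$ we define
\begin{equation}\label{eq:Phi}
\Phi_{\mu,\ell}(t)=\frac{B^{-s_\mu t}}{\ell!}\,(e^{-tD}D^\ell x_\mu)(B^t).
\end{equation}

\begin{proposition}\label{prop:exact}
The functions $\Phi_{\mu,\ell}$ are $1$-periodic on $\T$, and for all $N\ge1$
\begin{equation}\label{eq:exact}
x(N)=x_0(N)+\sum_{\mu\ne0}N^{s_\mu}\sum_{\ell<m_\mu}(\log_BN)^\ell\,
\Phi_{\mu,\ell}(\log_BN).
\end{equation}
The sequence $x_0$ vanishes on the multiples of $B^{m_0}$.
\end{proposition}

\begin{proof}
Changing $t$ into $t+1$ multiplies $(e^{-tD}y)(B^t)$ by $\mu$, because
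$Se^{-D}=\mu$. This proves periodicity. Expanding the first factor of
$e^{tD}e^{-tD}D^\ell x_\mu$ gives
\begin{equation}\label{eq:inverse}
(D^\ell x_\mu)(B^t)=B^{s_\mu t}\sum_{j\ge\ell}\frac{j!}{(j-\ell)!}\,
t^{j-\ell}\,\Phi_{\mu,j}(t).
\end{equation}
The case $\ell=0$ yields~\eqref{eq:exact}. The last assertion says that
$S^{m_0}x_0=0$.
\end{proof}

Formula~\eqref{eq:exact} carries no asymptotic information by itself, since its
coefficients may be unbounded on every interval. Everything depends on their
regularity.

\subsection{Wavelets and refinement schemes}
The extension to $\D$ is the cascade algorithm, and the splitting along the
generalized eigenspaces of $Q$ is the method of \citet{Du08} and \citet{HK}. When
$\lambda(u_\mu)<|\mu|$, the continuity of the $\Phi_{\mu,\ell}$ also follows by
applying their theorems to $u_\mu$ alone. For dilation equations it is classical
that continuity and H\"older exponents are characterized by a joint spectral
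radius on a suitable subspace \citep{MP,DL,CH}, and that derivatives are studied
through schemes of differences \citep{DGL}. The $p$-radius and the Lyapunov
exponent describe integrable solutions and regularity almost everywhere
\citep{Jia,Protasov}. The next section adapts the first two ideas to our setting,
where Jordan blocks occur. What we add to this body of work is the optimality of
the expansions, and the results of Section~\ref{sec:periodic}.

\section{Basic regularity theorem}\label{sec:regularity}

\subsection{Finite differences}
Write $(1+z+\dots+z^{B-1})^k=\sum_ic_iz^i$. Every sequence $y$ satisfies
$\Delta^k(Sy)(n)=\sum_ic_i\Delta^ky(Bn+i)$. This has two consequences. First,
\begin{equation}\label{eq:mono}
\lambda(\Delta^k\pi(S)y)\le\lambda(\Delta^ky)\quad\text{for every polynomial }\pi.
\end{equation}
Second, since $\sum_ic_i=B^k$, we have for every digit $r$
\begin{equation}\label{eq:refine}
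\Delta^ky(Bn+r)=B^{-k}\Delta^k(Sy)(n)
+O\Bigl(\max_{0\le i<(k+1)B}|\Delta^{k+1}y(Bn+i)|\Bigr),
\end{equation}
with a constant which depends only on $B$ and $k$.

\begin{lemma}\label{lem:diff}
If $y$ is annihilated by a power of $S-\mu$, then for every $k\ge1$
\[
\lambda(\Delta y)\le\max(|\mu|/B,\lambda(\Delta^ky)).
\]
\end{lemma}

\begin{proof}
It suffices to prove
$\lambda(\Delta^ky)\le\max(|\mu|B^{-k},\lambda(\Delta^{k+1}y))$ for all $k\geq1$.
Let $\lambda$ exceed this maximum. Choose a norm on $\C[S]y$ for which
$\norm{B^{-k}S}<\lambda$, and let $M_K$ be the supremum of $\norm{\Delta^ky'}_K$
over its unit ball. By~\eqref{eq:mono} and~\eqref{eq:refine},
$M_{K+1}\le\norm{B^{-k}S}M_K+O(\lambda^K)$. Hence $M_K=O(\lambda^K)$.
\end{proof}

\subsection{H\"older property}

\begin{theorem}\label{thm:reg}
Let $\mu\ne0$, let $k,\ell\ge0$, and put $\lambda=\lambda(\Delta^ku_{\mu,\ell})$.
The functions $\Phi_{\mu,j}$, $j\ge\ell$, all extend to functions of class $C^k$
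on $\R$ if and only if $\lambda<|\mu|B^{-k}$. In that case, the supremum of the
exponents $\alpha\le1$ for which their $k$th derivatives are all H\"older is
$\min(1,\log_B(|\mu|/\lambda)-k)$.
\end{theorem}

\begin{proof}
Let $Y=D^\ell Y_\mu$. By~\eqref{eq:Phi} and~\eqref{eq:inverse}, the
$\Phi_{\mu,j}$ with $j\ge\ell$ have one of the regularities in question if and
only if all the elements of $Y$ have it locally on $(0,\infty)$. The space $Y$ is
generated under $S$ by $(S-\mu)^\ell x_\mu$, whose difference is $u_{\mu,\ell}$.
By~\eqref{eq:mono}, $\lambda$ is therefore the maximum of $\lambda(\Delta^{k+1}y)$
over $y\in Y$.

Assume that $\lambda<|\mu|B^{-k-\alpha}$ with $0<\alpha\le1$. Fix $y\in Y$ and a
compact interval of $(0,\infty)$. For $j$ large, define on this interval
\[
g_j(\xi)=B^{jk}\,\Delta^k(S^{-j}y)(\lfloor B^j\xi\rfloor).
\]
The norm of $S^{-j}$ on $Y$ is $O(j^d|\mu|^{-j})$, so
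$B^{jk}\Delta^{k+1}(S^{-j}y)(n)=O(B^{-j\alpha})$ for $n$ of order $B^j$. Thus the
jumps of the step function $g_j$ are $O(B^{-j\alpha})$. By~\eqref{eq:refine}
applied to $S^{-j-1}y$, so is $g_{j+1}-g_j$. It follows that $g_j$ converges to a
function $g$, with $g-g_j=O(B^{-j\alpha})$ uniformly. If
$B^{-j-1}<|\xi-\xi'|\le B^{-j}$, then $g_j$ has at most one jump between $\xi$ and
$\xi'$. So $g$ is H\"older with exponent $\alpha$.

For $k=0$ we have $g_j(\xi)=y(\lfloor B^j\xi\rfloor/B^j)$, and $g$ extends $y$.
For $k\ge1$, Lemma~\ref{lem:diff} gives $\lambda(u_{\mu,\ell})<|\mu|$, so $y$ is
continuous by the case $k=0$. Then $g_j$ is the $k$th difference quotient, with
step $B^{-j}$, of a step function which tends to $y$ locally uniformly. Hence
$g=y^{(k)}$ in the sense of distributions, and $y$ is of class $C^k$ with a
H\"older $k$th derivative.

Conversely, assume that the elements of $Y$ are of class $C^k$. We prove
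$\lambda<|\mu|B^{-k}$ by descending induction on $\ell$, the case $\ell\ge m_\mu$
being trivial. Let $y\in Y$ and $B^j\le n<B^{j+1}$. The number
\begin{equation}\label{eq:converse}
\Delta^{k+1}(S^{-j}y)(n)=\mu^{-j}\sum_{i\ge0}\frac{(-j)^i}{i!}\,
\Delta^{k+1}D^iy(n)
\end{equation}
is a difference of order $k+1$ and step $B^{-j}$ of the function $y$ at a point of
$[1,B)$. By uniform continuity of $y^{(k)}$ it is $o(B^{-jk})$, uniformly in $n$.
By the induction hypothesis the terms with $i\ge1$ are $o(B^{-jk})$ too. So
$\norm{\Delta^{k+1}y}_j=o(|\mu|^jB^{-jk})$. The lower bound of
Lemma~\ref{lem:growth} now forces $\lambda(\Delta^{k+1}y)<|\mu|B^{-k}$.

Finally, if the $k$th derivatives are H\"older with exponent $\alpha\le1$, the
left side of~\eqref{eq:converse} is $O(B^{-j(k+\alpha)})$, uniformly for $y$ in
the unit ball of $Y$. Applying this to $S^jy$, whose norm is $O(j^d|\mu|^j)$, we
get $\lambda\le|\mu|B^{-k-\alpha}$.
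\end{proof}

The theorem has to treat the indices $j\ge\ell$ together. If $x(N)=\log_BN$ on the
powers of $B$ and $x(N)=0$ elsewhere, then $\Phi_{1,0}=0$ while $\Phi_{1,1}$ is
discontinuous.

\section{Asymptotic expansion}\label{sec:expansion}

For $\mu\ne0$, let $\ell_\mu$ be the least $\ell\ge0$ such that
$\lambda(u_{\mu,\ell})<|\mu|$. By Theorem~\ref{thm:reg} it is also the least
$\ell$ such that all the $\Phi_{\mu,j}$, $j\ge\ell$, are continuous, and they are
then H\"older. We keep these terms of the exact formula and put
\begin{equation}\label{eq:Es}
\Es_\mu(N)=N^{s_\mu}\sum_{\ell_\mu\le\ell<m_\mu}(\log_BN)^\ell\,
\Phi_{\mu,\ell}(\log_BN),\qquad \Es=\sum_{\mu\ne0}\Es_\mu.
\end{equation}
The remainder is $R=x-\Es=\sum_\mu R_\mu$, where $R_\mu=x_\mu-\Es_\mu$ and
$\Es_0=0$.

\subsection{Noise}

\begin{lemma}\label{lem:upper}
If $\ls=0$, then $R(N)=0$ for large $N$. Otherwise $\norm R_K\ll K^d(\ls)^K$.
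\end{lemma}

\begin{proof}
If $\lambda(u_\mu)<|\mu|$, then $R_\mu=0$. So we need only consider the $\mu$ with
$|\mu|\le\lambda(u_\mu)\le\ls$. If $\ls=0$, this leaves $\mu=0$, and $u_0$ has
finite support. Then $x_0$ is eventually constant, and the constant is $0$ by
Proposition~\ref{prop:exact}.

Let $\lambda=\ls>0$. Since $m_\mu\le d+1$, we have
$\norm{\Es_\mu}_K\ll K^d\lambda^K$, and it remains to bound $x_\mu$. Let
$N=(n_K\ldots n_0)_B$. Iterating the identity
$y(Bn+r)=(Sy)(n)+\sum_{r'<r}(A_{r'}\Delta y)(n)$ gives
\[
x_\mu(N)=(S^Kx_\mu)(n_K)+\sum_{k=0}^{K-1}\ \sum_{r<n_k}
(A_rQ^ku_\mu)(\lfloor N/B^{k+1}\rfloor).
\]
The first term is $O(K^d\lambda^K)$. In the others we substitute
$Q^ku_\mu=\sum_i\binom ki\mu^{k-i}u_{\mu,i}$. For $u_{\mu,i}\ne0$, let $b_i$ be
the length of a maximal chain of stable subspaces of $V(u_{\mu,i})$. By
Lemma~\ref{lem:growth}, the index $i$ contributes
\[
\ll\sum_{k<K}(k+1)^i\lambda^k\,(K-k)^{b_i-1}\lambda^{K-k}\ll K^{i+b_i}\lambda^K.
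\]
Let $M$ be the last proper subspace in the chain. It has dimension at least
$b_i-1$ and does not contain $u_{\mu,i}$. As $Q$ acts on $V/M$ and a power of
$Q-\mu$ annihilates $u_\mu$, the vectors $u_{\mu,0},\dots,u_{\mu,i}$ are
independent modulo $M$. Hence $i+b_i\le d$.
\end{proof}

\begin{lemma}\label{lem:lower}
If $\ls>0$, there is an integer $c$ such that $\norm R_{K,c}\gg(\ls)^K$.
\end{lemma}

\begin{proof}
Choose $\mu$ with $\lambda(u_\mu)=\ls\ge|\mu|$. Each $R_\nu$ is annihilated by
$(S-\nu)^{m_\nu}$, so $R_\mu=\pi_\mu(S)R$. Therefore
\[
\Delta\pi_\mu(S)R=u_\mu-\Delta\Es_\mu.
\]
The coefficients of $\Es_\mu$ are H\"older, so $\norm{\Delta\Es_\mu}_K=o((\ls)^K)$.
Lemma~\ref{lem:growth} applied to $u_\mu$ gives
$\norm{\Delta\pi_\mu(S)R}_{K,c'}\gg(\ls)^K$ for some $c'$. The left side is
$O(\norm R_{K,c})$ with $c=c'+\deg\pi_\mu+1$.
\end{proof}

\subsection{General case}
We compare $\Es$ with a wide class of competitors. A function on $\R$ is
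\emph{almost periodic} if it is a uniform limit of linear combinations of
functions $e^{i\omega t}$, $\omega\in\R$. The restriction of such a function to
$t_0+\Z$ either is zero, or is bounded away from zero on a subset with bounded
gaps.

\begin{definition}
An \emph{admissible expansion} is a finite sum
\[
E(N)=\sum_{\sigma,a}N^\sigma(\log_BN)^a\,\Psi_{\sigma,a}(\log_BN),
\]
where $\sigma$ and $a$ are real and the $\Psi_{\sigma,a}$ are almost periodic.
\end{definition}

This allows complex exponents, and continuous periodic coefficients with arbitrary
periods. In particular $\Es$ and the main term of~\eqref{eq:known} are admissible.

\begin{theorem}\label{thm:main}
Let $x$ be a $B$-rational sequence, $u=\Delta x$ and $d=\dim V(u)$. The expansion
$\Es$ of~\eqref{eq:Es} has H\"older continuous $1$-periodic coefficients, and the
remainder $R=x-\Es$ has the following properties.
\begin{enumerate}
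\item[(a)] If $\ls=0$, then $R(N)=0$ for large $N$. Otherwise, with
$\theta=\log_B\ls$ and some integer $c$,
\[
R(N)=O(N^\theta\log^dN),\qquad \norm R_{K,c}\gg B^{\theta K}.
\]
\item[(b)] For every admissible expansion $E$ there is an integer $c$ such that
\[
\norm R_K\ll\norm{x-E}_{K,c}.
\]
\end{enumerate}
In particular, if $\ls>0$ no admissible expansion has error $o(N^\theta)$, and $x$
is eventually equal to an admissible expansion if and only if $\ls=0$.
\end{theorem}

\begin{proof}
Part (a) is Lemmas~\ref{lem:upper} and~\ref{lem:lower}. For (b), group the terms
of~\eqref{eq:exact} according to $|\mu|$. With $t=\log_BN$,
\[
x(N)=x_0(N)+\sum_{\sigma,\ell}N^\sigma t^\ell\,\Theta_{\sigma,\ell}(t),\qquad
\Theta_{\sigma,\ell}(t)=\sum_{|\mu|=B^\sigma}e^{it\arg\mu}\,\Phi_{\mu,\ell}(t).
\]
Missing coefficients $\Theta$ or $\Psi$ are taken to be zero, and the pairs
$(\sigma,a)$ are ordered lexicographically. By a Vandermonde determinant, each
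term of $\Theta_{\sigma,\ell}(t)$ is a fixed linear combination of translates
$\Theta_{\sigma,\ell}(t+j)$. So if $\Theta_{\sigma,\ell}$ extends continuously to
$\R$, so do all the $\Phi_{\mu,\ell}$ with $|\mu|=B^\sigma$.

If $\Theta_{\sigma,a}=\Psi_{\sigma,a}$ on $\T$ for all pairs, then every
$\Phi_{\mu,\ell}$ is continuous, $E=\Es$, and there is nothing to prove. Otherwise
let $(\sigma,a)$ be the largest pair for which equality fails, say at
$t_0\in\T$. All the $\Phi_{\mu,\ell}$ with $(\log_B|\mu|,\ell)>(\sigma,a)$ are
continuous. For fixed $\mu$ this inequality persists when $\ell$ increases, so by
Theorem~\ref{thm:reg} all these terms occur in $\Es$. Thus $E$ and $\Es$ have the
same terms above $(\sigma,a)$. Their other coefficients are bounded, so
\begin{equation}\label{eq:EEs}
\norm{E-\Es}_K\ll B^{\sigma K}K^a.
\end{equation}

Now let $t=t_0+k$ and $N=B^t$. For large $k$, $N$ is an integer and $x_0(N)=0$.
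Each $\Phi_{\mu,\ell}(t_0+k)$ is independent of $k$, so every
$\Theta_{\sigma',\ell}(t_0+k)$ is a trigonometric polynomial in $k$. Hence
\[
(x-E)(N)=N^\sigma t^a\bigl((\Theta_{\sigma,a}-\Psi_{\sigma,a})(t_0+k)+o(1)\bigr).
\]
The almost periodic sequence on the right is not zero, so it is bounded away from
zero on a set of $k$ with bounded gaps. This gives
$\norm{x-E}_{K,c}\gg B^{\sigma K}K^a$ for some $c$. With~\eqref{eq:EEs} we obtain
$\norm R_K\le\norm{x-E}_K+\norm{E-\Es}_K\ll\norm{x-E}_{K,c}$.
\end{proof}

Continuity of the competing coefficients matters only in a borderline case.
Suppose that $\ls=\lambda(u_\mu)>|\mu|$ for some $\mu$, and let $E$ be a finite
sum of terms $N^s(\log_BN)^\ell\,\Psi(\log_BN)$ with $s\in\C$, $\ell\ge0$ an
integer, and $\Psi$ merely bounded and $1$-periodic. A suitable polynomial in $S$
sends $x-E$ to $x_\mu-E_\mu$, where $E_\mu$ collects the terms with $B^s=\mu$.
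Since $E_\mu(N)=o(N^\theta)$, the proof of Lemma~\ref{lem:lower} shows that the
error is still not $o(N^\theta)$.

If $V$ has no nontrivial stable subspace, every nonzero $u_\mu$ generates $V$, and
$\ls$ is either $\lambda(u)$ or $0$. So for an irreducible representation the
exponent in~\eqref{eq:known} is sharp unless the error disappears. In general it
is not.

\begin{example}[Weighted Rudin--Shapiro sequence]\label{ex:RS}
Let $f$ be the Rudin--Shapiro sequence and $g(n)=f(2n+1)$. In radix~$2$ we have
$A_0f=A_0g=f$, $A_1f=g$ and $A_1g=-g$, also at $n=0$. Take $u(n)=n^kf(n)$ with
$k\ge1$. Every representation has $\lambda_*\ge\lambda(u)=2^k$.

Let $U_j$ be the stable space spanned by the $n^if(n)$ and $n^ig(n)$ with
$i\le j$. On $U_j/U_{j-1}$ the eigenvalues of $Q$ are $\pm2^{j+1/2}$. These numbers
are all distinct, so the component $u_\mu$ with $|\mu|=2^{j+1/2}$ lies in $U_j$,
and $\lambda(u_\mu)\le2^j<|\mu|$. Hence $\ls=0$. Starting the sum at $n=0$ removes
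the constant term, and for all $N\ge1$
\[
\sum_{0\le n<N}n^kf(n)=\sum_{j=0}^kN^{j+1/2}\,\Psi_j(\log_4N)
\]
with continuous $1$-periodic functions $\Psi_j$. Formula~\eqref{eq:known} sees
only the term $j=k$.
\end{example}

\begin{example}[Discrepancy of the van der Corput sequence]
Let $u(1)=1$, $u(2n)=u(n)$ and $u(2n+1)=(u(n)+u(n+1)+1)/2$. For this sequence
\citet{Du08} finds an error $O(\log N)$. The components are
$u_2(n)=(u(n)+u(n+1))/2$ and $u_1=-\Delta u/2$, and we get
\[
\sum_{1\le n<N}u(n)=\tfrac14N\log_2N+N\,\Phi(\log_2N)-\tfrac12u(N)
\]
with $\Phi$ continuous. The sequence $u$ is $O(\log N)$ and has mean of order
$\log N$. So $\Phi_{1,0}$ is unbounded, $R=-u/2$, and no admissible expansion has
error $o(\log N)$.
\end{example}

\begin{example}[The power of the logarithm]
Let $B=3$, let $e(n)$ be $-1$ raised to the number of digits $2$ of $n$, and take
$u(n)=e(n)\lfloor\log_3n\rfloor^{d-1}$. The space $V$ consists of the sequences
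$e(n)\,q(\lfloor\log_3n\rfloor)$ with $\deg q<d$, and $Q$ acts on it by
$q(z)\mapsto q(z+1)$. So $\ls=1$. The sum $x(N)=\sum_{1\le n<N}u(n)$ vanishes at
the powers of $3$, which gives $m_1=\ell_1=d$ and $\Es=0$. When $N$ is written with
$K+1$ digits equal to $1$, we find $x(N)=K^d$. Thus $\log^dN$ cannot be lowered in
Theorem~\ref{thm:main}, for any $d\ge1$.

On the other hand, the remainder is as general as a rational sequence. Given a
rational $v$, put $x(Bn+1)=v(n)$ and $x=0$ elsewhere. Then $Sx=0$ and $R=x$.
\citet{VM} give a pair of matrices whose largest product of length $K$ has order
$K^{1/3}$. Taking for $v$ a suitable entry of these products, we get an optimal
error which is $O((\log N)^{1/3})$ and not smaller. This is why part~(b) is stated
as a comparison.
\end{example}

\subsection{Iterated sums}
\citet{HKL} represent the $k$-fold sum of a sequence with joint spectral radius
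$\max(B^{k-1}\rho(Q),\lambda_*)$, where $\rho(Q)$ is the spectral radius of $Q$.
When $\rho(Q)>0$, the error exponent obtained from~\eqref{eq:known} therefore
grows linearly with $k$. In fact it need not grow at all.

\begin{corollary}
For every $k\ge1$ we have $\ls\le\lambda(\Delta^kx)$. So the $k$-fold sum of a
rational sequence $v$ has an expansion with H\"older continuous periodic
coefficients and error $O(N^{\log_B\lambda(v)}\log^{O(1)}N)$, whatever $k$ is. If
$\lambda(v)=0$ the error is eventually zero.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:diff} and~\eqref{eq:mono},
$\lambda(u_\mu)\le\max(|\mu|/B,\lambda(\Delta^kx))$. If $\lambda(u_\mu)\ge|\mu|$,
this implies $\lambda(u_\mu)\le\lambda(\Delta^kx)$.
\end{proof}

\section{Periodic functions}\label{sec:periodic}

A coefficient of an expansion might be constant, or even zero. \citet{HK} detect
non-vanishing by a reliable numerical computation of Fourier coefficients, and
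point out that a proof of constancy needs a separate argument. Nowhere
differentiability is known for many digital sums \citep{Delange,Tenenbaum}, but it
fails in general. For the mergesort cost
$N\lceil\log_2N\rceil-2^{\lceil\log_2N\rceil}+1$, the coefficient of $N$ is
$1-t-2^{1-t}$ on $[0,1]$. We show that piecewise polynomials are the only source of
smoothness. The difficulty is that $\Phi_{\mu,\ell}$ mixes several self-similar
functions, whose singularities could cancel. The transcendence of the logarithm
prevents this.

\begin{proposition}\label{prop:local}
Let $\mu\ne0$ and $\ell\ge\ell_\mu$. If $\Phi_{\mu,\ell}(\log_B\xi)$ is of class
$C^\infty$ on an open interval $I\subset(0,\infty)$, then each function
$D^jx_\mu$, $j\ge\ell$, is a polynomial on $I$.
\end{proposition}

\begin{proof}
The functions $G_i=D^{\ell+i}x_\mu$ are continuous on $(0,\infty)$, and they vanish
for $i\ge m_\mu$. By~\eqref{eq:Phi}, the function
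\begin{equation}\label{eq:H}
H(\xi)=\sum_i\frac{(-\log_B\xi)^i}{i!}\,G_i(\xi)
\end{equation}
is of class $C^\infty$ on $I$. The space $U=Y_\mu+V$ is stable, because
$A_ry=Sy+\sum_{r'<r}A_{r'}\Delta y$. Let $e$ be its dimension, and let $\mathcal N$
be the set of the quotients by $\mu$ of the nonzero eigenvalues of $A_0$ on $U$.
Choose representatives $\nu$ for the classes of $\mathcal N\cup\{1\}$ modulo
$B^\Z$, with $1$ representing its own class.

\emph{Step 1: approach a $B$-adic point geometrically.} Let $a=n/B^j\in I$. Let $w$
be a word of length $h$ with $(w)_B>0$, and put $z_k=(w)_BB^{-j-h-k}$. Then
\[
G_i(a+z_k)=(A_0^kA_wS^{-j-h-k}G_i)(n),
\]
the inverse of $S$ being taken on $Y_\mu$. For $k\ge e$ this is a linear
combination of sequences $k^q\beta^k$ with $\beta\in\mathcal N$. Since $z_k$ is a
constant times $B^{-k}$, we may write it as a finite sum
\begin{equation}\label{eq:Gi}
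G_i(a+z_k)=\sum_{q,\nu}k^q\nu^k\,P_{i,q,\nu}(z_k)\qquad(k\ge e).
\end{equation}
The $P_{i,q,\nu}$ are Laurent polynomials. Their exponents lie in $[-M,M]$, where
$M$ depends only on $\mathcal N$ and on the representatives.

\emph{Step 2: compare with Taylor's formula.} Let $\mathcal L(z)$ and
$\widehat H(z)$ be the Taylor series of $\log_B(a+z)$ and $H(a+z)$ at $0$.
Substitute~\eqref{eq:Gi} into~\eqref{eq:H}, and expand the logarithm and $H$ to an
arbitrarily high order. The sequences $k^q\nu^kz_k^l$, $l\in\Z$, are constant
multiples of pairwise distinct sequences $k^q\beta^k$. A nontrivial linear
combination of such sequences with $|\beta|>\varepsilon$ is never
$O(\varepsilon^k)$. So we may identify coefficients, and we get the identities of
formal Laurent series
\[
\sum_i\frac{(-\mathcal L(z))^i}{i!}\,P_{i,q,\nu}(z)=
\begin{cases}\widehat H(z)&\text{if }(q,\nu)=(0,1),\\0&\text{otherwise.}\end{cases}
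\]
The series $\mathcal L$ is transcendental over $\C(z)$. Hence $P_{i,q,\nu}=0$ for
$(q,\nu)\ne(0,1)$, and $P_i=P_{i,0,1}$ is determined by $\widehat H$. In particular
$P_i$ does not depend on $w$.

Take $k=e$ and let $w$ vary. We obtain $G_i(a+z)=P_i(z)$ on a dense subset of
$(0,B^{-j-e})$, hence on the whole of this interval. As $G_i$ is bounded near $a$,
$P_i$ is a polynomial, of degree at most $M$.

\emph{Step 3: glue.} We have shown that each point of $\D\cap I$ is the left end of
an interval on which all the $G_i$ are polynomials of degree at most $M$. On these
intervals $H$ is annihilated by $\prod_{q=0}^M(\xi\frac{d}{d\xi}-q)^{m_\mu}$. Their
union is dense and $H$ is smooth, so the differential equation holds throughout
$I$. Thus $H=\sum_i(-\log_B\xi)^i\widetilde P_i(\xi)/i!$ on $I$ for some
polynomials $\widetilde P_i$. The functions $\xi^q\log^i\xi$ are linearly
independent on every interval. So $G_i=\widetilde P_i$ on the dense union, and by
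continuity on $I$.
\end{proof}

\begin{theorem}\label{thm:rigid}
Let $\mu\ne0$ and $\ell_\mu\le\ell<m_\mu$. Then $\Phi_{\mu,\ell}$ is not identically
zero. It is of class $C^\infty$ on $\R$ if and only if
$((S-\mu)^\ell x_\mu)(N)=\gamma N^a$ for some $\gamma\ne0$ and some integer
$a\ge0$. In that case $\mu=B^a$, $\ell=m_\mu-1$, and $\Phi_{\mu,\ell}$ is the
constant $\gamma/(\ell!\,\mu^\ell)$.
\end{theorem}

\begin{proof}
If $\Phi_{\mu,\ell}$ is smooth, then $D^\ell x_\mu$ is a polynomial by
Proposition~\ref{prop:local}. It is not zero because $\ell<m_\mu$, and it is
annihilated by a power of $S-\mu$. But $S$ acts diagonally on the monomials, with
the distinct eigenvalues $B^a$. So $D^\ell x_\mu$ is a monomial of some degree $a$,
$\mu=B^a$ and $D^{\ell+1}x_\mu=0$. Then $(S-\mu)^\ell x_\mu=\mu^\ell D^\ell x_\mu$
has the stated form.

Conversely, if $(S-\mu)^\ell x_\mu$ has this form, then $\mu=B^a$ and
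$\ell=m_\mu-1$ for the same reason, and~\eqref{eq:Phi} gives the value of
$\Phi_{\mu,\ell}$. In particular a smooth $\Phi_{\mu,\ell}$ is not zero.
\end{proof}

For $|\mu|>\lambda_*$ we have $\ell_\mu=0$, and the coefficients in~\eqref{eq:known}
coincide with ours, as one sees along the sequences $N=B^kN_0$. Such a coefficient
is therefore zero exactly when $\ell\ge m_\mu$. Both this condition and that of
Theorem~\ref{thm:rigid} ask whether an explicit rational sequence is zero, which is
a matter of linear algebra. Moreover, for each $\mu$, every coefficient below the
highest power of the logarithm has infinitely many nonzero Fourier coefficients.

\section{Mean and almost sure behaviour}\label{sec:mean}

\subsection{Notations}
A lower bound for the maximum of the error may be due to few values of $N$. To look
at typical values we use a real variable, and put
\[
X(t)=\sum_{1\le n\le t}u(n),\qquad X_K(\xi)=X(B^K\xi)\quad(1\le\xi<B).
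\]
Up to terms depending only on $K$, this includes the running sums over words of
\citet[Th.~2]{Du08}: give the value $LA_wC$ to the integer $(1w)_B$. We equip
$[1,B)$ with the normalized Lebesgue measure $\Prob$. The first $K$ digits of $\xi$
after the point form a uniformly distributed word $w(K)$.

A \emph{measurable expansion} is a finite sum
$E_K=\sum K^\ell\nu^KG_{\nu,\ell}$, with $\nu\in\C\setminus\{0\}$, integers
$\ell\ge0$, and measurable functions $G_{\nu,\ell}$ on $[1,B)$. In the variable
$t=B^K\xi$, this is a sum of terms $t^s(\log_Bt)^\ell\,\Psi(\log_Bt)$ with $\Psi$
measurable and $1$-periodic.

Let $W\subset V$ be the span of the $A_wu$ for the words $w$ which contain a nonzero
digit. It is stable, and $A_rV\subset W$ for $r\ne0$. In this section $\norm{A_w}$
is the norm on $W$. For $0<p\le\infty$ let
\[
\lambda_p=\lim_{K\to\infty}\bigl\lVert\,\norm{A_{w(K)}}\,\bigr\rVert_{L^p}^{1/K}
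\]
be the $p$-radius. By submultiplicativity the limit exists and is the infimum of the
sequence. By the theorem of \citet{FK}, in the form of \citet{Kingman} which allows
the value $0$, $\norm{A_{w(K)}}^{1/K}$ converges almost surely to a constant
$\lambda_0$, the exponential of the Lyapunov exponent. We have
$\lambda_0\le\lambda_p\le\lambda_\infty\le\lambda_*$.

\subsection{Two comparisons}
The following lemmas bound the error by the products $A_w$, and the products by the
error.

\begin{lemma}\label{lem:rec}
With $P(z)=\sum_kp_kz^k$, we have
$\bigl|\sum_kp_kX_{K+k}(\xi)\bigr|\ll\norm{A_{w(K)}}$ uniformly in $\xi$.
\end{lemma}

\begin{proof}
Let $t=B^K\xi$ and $N=\lfloor t\rfloor$, and take $x(N)=\sum_{1\le n<N}u(n)$. Then
\[
X(B^kt)=(S^kx)(N)+(S^ku)(N)+\sum_{0<r\le B^k(t-N)}u(B^kN+r).
\]
Each term of the last sum is the value at $N$ of an element of $W$, taken from a
fixed finite list. Moreover $P(S)x=0$. Finally $P(S)u\in W$, because $S$ and $Q$
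agree on $V/W$ and $P(Q)u=0$. It remains to note that
$v(N)=(A_{w(K)}v)(\lfloor\xi\rfloor)$ for $v\in W$.
\end{proof}

\begin{lemma}\label{lem:distr}
For every measurable expansion $(E_K)$ there are constants $c$ and $\kappa$ such
that, for all $K\ge c$ and $\tau>0$,
\[
\Prob\bigl(\norm{A_{w(K)}}>\kappa\tau\bigr)\le
\kappa\sum_{|j|\le c}\Prob\bigl(|X_{K+j}-E_{K+j}|>\tau\bigr).
\]
\end{lemma}

\begin{proof}
Choose $q_0=1,q_1,\dots,q_m$ such that $\sum_iq_iE_{K-i}=0$ for all $K$, and put
$h(t)=\sum_iq_iX(t/B^i)$. For $K\ge m$,
\begin{equation}\label{eq:h}
h(B^K\xi)=\sum_iq_i\,(X_{K-i}-E_{K-i})(\xi).
\end{equation}
The function $h$ is constant on each interval $[n,n+1)$. Its jump at $n$ is
$J(n)=\sum_iq_iu(n/B^i)$, where $u$ and $J$ are taken to vanish off the integers.
With $\sum_iq'_iz^i=1/\sum_iq_iz^i$, this inverts to $u(n)=\sum_iq_i'J(n/B^i)$.

If $n=B^jN+r$ with $0<r<B^j$, only the indices $i<j$ contribute to the last sum.
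Hence $u(B^jN+r)$ is a linear combination, with coefficients independent of $N$, of
the values $h(B^{j'}N+r')$ with $1\le j'\le j$ and $0\le r'<B^{j'}$. The analogue
of~\eqref{eq:separate} for $W$ involves only words $w'$ with a nonzero digit. So for
$|w|=K$,
\[
\norm{A_w}\ll\max_{(n,j,r)}\bigl|h\bigl(B^j(B^Kn+(w)_B)+r\bigr)\bigr|,
\]
where $(n,j,r)$ runs through a fixed finite set with $0\le r<B^j$.

For each triple, the argument of $h$ is an injective function of $w$. It lies in
$[B^{K'},B^{K'+1})$, with $K'=K+j+\lfloor\log_Bn\rfloor$. So distinct words
correspond to disjoint intervals of $\xi$, of length $B^{-K'}\gg B^{-K}$, on which
$h(B^{K'}\xi)$ takes the value in question. We conclude by~\eqref{eq:h}.
\end{proof}

\subsection{General case}

\begin{theorem}\label{thm:mean}
Let $u$ be $B$-rational and $0\le p\le\infty$.
\begin{enumerate}
\item[(a)] There is a measurable expansion
$E_K=\sum_{|\mu|>\lambda_p}\sum_\ell K^\ell\mu^KF_{\mu,\ell}$, where $\mu$ is $1$ or
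an eigenvalue of $Q$, with the following property for every $\lambda>\lambda_p$. If
$p>0$, then $F_{\mu,\ell}\in L^p$ and $\norm{X_K-E_K}_{L^p}=O(\lambda^K)$. If $p=0$,
then $X_K(\xi)-E_K(\xi)=O_\xi(\lambda^K)$ for almost every $\xi$.
\item[(b)] No measurable expansion $(E_K)$ does better. If $p>0$, then
\[
\max_{|j|\le c}\norm{X_{K+j}-E_{K+j}}_{L^p}\gg\lambda_p^K
\]
for some $c$. If $p=0$, the estimate in {\rm(a)} cannot hold almost everywhere with
$\lambda<\lambda_0$.
\item[(c)] If $p\ge1$, there is an expansion $(E_K^{(p)})$ with coefficients in $L^p$
such that, for every expansion $(E_K)$ with coefficients in $L^p$ and some $c$,
\[
\norm{X_K-E^{(p)}_K}_{L^p}\ll\max_{0\le j\le c}\norm{X_{K+j}-E_{K+j}}_{L^p}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Let $M$ be the companion matrix of $P$ and let $Z_K$ be the column vector
$(X_K,\dots,X_{K+d})$. By Lemma~\ref{lem:rec}, $Z_{K+1}=MZ_K+\eta_K$, where
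$\eta_K=O(\lambda^K)$ for every $\lambda>\lambda_p$. This holds in $L^p$ if $p>0$,
and almost everywhere if $p=0$. Let $\Pi$ be the spectral projector of $M$ for the
eigenvalues of modulus larger than $\lambda_p$. We may assume that $\lambda$ is
smaller than all these moduli. The series
\[
Z=\Pi Z_0+\sum_{k\ge0}M^{-k-1}\Pi\eta_k
\]
converges geometrically in the relevant sense, the inverse being taken on the range
of $\Pi$. We have
\[
Z_K-M^KZ=M^K(1-\Pi)Z_0+\sum_{k<K}M^{K-1-k}(1-\Pi)\eta_k
-\sum_{k\ge K}M^{K-1-k}\Pi\eta_k.
\]
Summing geometric series, we see that each of the three terms is $O(\lambda^K)$.
For $0<p<1$ we use the triangle inequality for $\norm\cdot_{L^p}^p$. The first
coordinate of $M^KZ$ is the required expansion.

(b) For $0<p<\infty$, integrate the inequality of Lemma~\ref{lem:distr} against
$p\tau^{p-1}d\tau$. For $p=\infty$, take $\tau$ larger than the essential suprema on
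its right side. In both cases the $L^p$ norm of $\norm{A_{w(K)}}$, which is at least
$\lambda_p^K$, is bounded by a constant times the stated maximum. For $p=0$, suppose
that the estimate holds with $\lambda<\lambda'<\lambda_0$, and take
$\tau=\lambda'^K$. The right side of the inequality tends to $0$ and the left side
to $1$, a contradiction.

(c) We repeat the proof of Theorem~\ref{thm:main}(b), with integrals in place of
point values. The sequence $y(N)=\sum_{1\le n<N}X(n)$ is rational, so it is
annihilated by a nonzero polynomial in $S$. Let $I=[\xi_1,\xi_2)\subset[1,B)$ have
its ends in $\D$. For large $K$,
\[
\int_IX_K\,d\xi=B^{-K}\bigl(y(B^K\xi_2)-y(B^K\xi_1)\bigr)
=\sum_{\nu,\ell}\gamma_{\nu,\ell}(I)\,K^\ell\nu^K,
\]
where $(\nu,\ell)$ runs through a finite set independent of $I$. Let $E_K^{(p)}$ be
the sum of the $K^\ell\nu^KF_{\nu,\ell}$ over those pairs for which there is
$F_{\nu,\ell}\in L^p$ with $\gamma_{\nu,\ell}(I)=\int_IF_{\nu,\ell}$ for all such
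$I$. This function is unique when it exists.

Let $E_K=\sum K^\ell\nu^KG_{\nu,\ell}$ with $G_{\nu,\ell}\in L^p$. If
$\gamma_{\nu,\ell}(I)=\int_IG_{\nu,\ell}$ for all $\nu$, $\ell$ and $I$, then
$E=E^{(p)}$. Otherwise let $(\rho,a)$ be the lexicographically largest value of
$(|\nu|,\ell)$ for which this fails, say on $I$. The two expansions have the same
terms above $(\rho,a)$, so $\norm{E_K-E_K^{(p)}}_{L^p}\ll K^a\rho^K$. On the other
hand $K^{-a}\rho^{-K}\int_I(X_K-E_K)$ is a nonzero trigonometric polynomial in $K$,
up to $o(1)$. Since $p\ge1$, this gives
$\max_{0\le j\le c}\norm{X_{K+j}-E_{K+j}}_{L^p}\gg K^a\rho^K$ for some $c$. The
triangle inequality completes the proof.
\end{proof}

\begin{example}[A main term below the joint spectral radius]
Let $u(n)=(-4)^{s_2(n)}$, where $s_2$ is the binary sum of digits. Here $d=1$,
$A_0=1$, $A_1=-4$ and $Q=-3$. Formula~\eqref{eq:known} reduces to its error term.
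This is unavoidable: $\ls=4$, so no admissible expansion has error $o(N^2)$.

However, $\lambda_p=((1+4^p)/2)^{1/p}$ and $\lambda_0=2$. Hence for almost every
$\xi\in[1,2)$ and every $\varepsilon>0$,
\[
\sum_{n\le2^K\xi}(-4)^{s_2(n)}=(-3)^KF(\xi)+O_\xi\bigl((2+\varepsilon)^K\bigr),
\]
and the number $2$ cannot be lowered. In mean square the optimal rate is
$\lambda_2=\sqrt{17/2}<3$. The main term is really present, because the mean of
$X_K$ is $\frac73(-3)^K-\frac{16}3(-\frac32)^K-1$, so that $\int_1^2F=7/3$.
\end{example}

\end{document}
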